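\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,times,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cB{\mathcal B}\def\bn{\mathbf n}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}\DeclareMathOperator{\Nef}{Nef}
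\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sph}{Sph}

\begin{document}

\title[Simple sheaves and spherical bundles]{Boundedness of simple sheaves and counting spherical bundles on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth complex projective varieties on which simple vector bundles with fixed Chern character always form a bounded family. They are the curves, and the surfaces on which $K.N<0$ for every non-zero nef class $N$ with $N^2=0$. On an arbitrary projective K3 surface, we prove that simple sheaves of fixed rank and discriminant are bounded up to automorphisms, line bundles and an explicit modification along elliptic fibres. In particular, the spherical bundles of a given rank, stable or not, form finitely many classes under these operations. Every spherical bundle is semistable for some polarization up to an explicit error, and the error can be dropped only in Picard number one. This answers questions of Huybrechts and of Li and Liu.
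\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a projective K3 surface. A vector bundle $E$ on $S$ is \emph{spherical} if
\[\Hom(E,E)=\C\quad\text{and}\quad\Ext^1(E,E)=0.\]
In \cite[Chapter 16]{Huy}, Huybrechts asks whether $E$ must be semistable for some polarization, and whether one can count the spherical bundles with a given Mukai vector.

In Picard number one, $E$ is slope stable by \cite[Proposition 3.14]{Muk}, so its Mukai vector determines it. Li and Liu \cite{LL} found, on a K3 surface of Picard number two, a spherical bundle that is semistable for no polarization. When $\Nef(S)$ is rational polyhedral, they showed that a Mukai vector is carried by only finitely many spherical bundles \emph{that are stable for some polarization}. They left open on which surfaces never-stable bundles occur, and whether infinitely many of them can share a Mukai vector \cite[Remark 3.5]{LL}.

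For rigid bundles, finiteness is the same as boundedness. So behind these questions lies an older one, with which Takemoto begins \cite{Tak}: under what condition do bundles with fixed Chern classes form a bounded family? Atiyah \cite{Ati} showed that indecomposability suffices on curves but not on surfaces. Semistability for a fixed polarization always suffices \cite[Section 3.3]{HL}. Our first result settles the question for simple bundles.

\begin{Thm}[Theorem \ref{thm:bounded}, Propositions \ref{prop:surf} and \ref{prop:high}]\label{thm:A}
For a smooth projective variety $X$ of positive dimension, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $\mathbf c\in H^*(X,\Q)$, the simple vector bundles with Chern character $\mathbf c$ form a bounded family.
\item For every $\mathbf c$ and $e$, the torsion-free sheaves $E$ with $\ch(E)=\mathbf c$ and $\hom(E,E)\leq e$ form a bounded family.
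\item $X$ is a curve, or $X$ is a surface and $K_X.N<0$ for every non-zero nef class $N\in\NS(X)_\R$ with $N^2=0$.
\end{enumerate}
\end{Thm}

Thus (c) says exactly when the moduli spaces \cite{AK} of simple torsion-free sheaves with fixed Chern character are all of finite type. It holds for every surface of Picard number one and for every surface with $-K_X$ big. On a del Pezzo surface one can also get boundedness by restricting to an anticanonical curve, but our proof needs no positivity of $-K_X$. Among earlier work, Qin \cite{Qin} compared simple and stable sheaves of rank two, and Matsuki and Wentworth \cite[Remark 1.7]{MW} showed that sheaves semistable for varying polarizations can be unbounded on an abelian surface.

Most K3 surfaces of large Picard number violate (c), so they need a finer analysis. We measure instability by the \emph{width} $w_H(E):=\mu_{H,\max}(E)-\mu_{H,\min}(E)$. The next result answers the first half of Huybrechts' question.

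\begin{Thm}[Theorem \ref{thm:almost} and Proposition \ref{prop:never}]\label{thm:B}
Let $S$ be a projective K3 surface.
\begin{enumerate}[(a)]
\item For every simple torsion-free sheaf $E$ of rank $r$ and discriminant $\Delta$, there is an ample divisor $H$ with $w_H(E)^2\leq 2r^3(\Delta+35)H^2$.
\item Every spherical bundle on $S$ is slope semistable for some polarization if and only if $\rho(S)=1$.
\end{enumerate}
\end{Thm}

For the second half we need one more operation. Suppose that, on the generic fibre of an elliptic fibration, $E$ splits into summands with no morphisms between them. Then each summand can be twisted separately by a multiple of a fibre. We call the result a \emph{partial twist} of $E$; see Definition \ref{def:partial}.

\begin{Thm}[Theorem \ref{thm:structure}]\label{thm:C}
On any projective K3 surface, the simple torsion-free sheaves of fixed rank and discriminant are obtained from a bounded family by partial twists, automorphisms and tensoring with line bundles. All spherical bundles of a fixed rank are obtained in this way from finitely many.
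\end{Thm}

Denote by $\Sph(v)$ the set of \emph{all} spherical bundles with Mukai vector $v$, up to isomorphism. Here $v$ has positive rank and square $-2$.

\begin{Cor}[Section \ref{sec:count}]\label{cor:D}
Let $S$ be a projective K3 surface.
\begin{enumerate}[(a)]
\item If $\rho(S)\leq2$, or if $S$ has no elliptic fibration, then the spherical bundles of each rank form finitely many orbits under $\Aut(S)\ltimes\Pic(S)$.
\item If $\Aut(S)$ is infinite, then $\Sph(v)$ is infinite for some $v$.
\item Suppose that $\Aut(S)$ is finite. Let $d(v)$ be the largest number of mutually orthogonal summands into which a member of $\Sph(v)$ splits on the generic fibre of an elliptic fibration, with $d(v)=1$ if there is no such fibration. Then, for every polarization $H$,
\[\#\{E\in\Sph(v)\mid w_H(E)\leq T\}=\Theta\big(T^{\,d(v)-1}\big)\quad\text{as }T\to\infty.\]
\end{enumerate}
\end{Cor}

For instance, on the generic elliptic K3 surface studied in \cite{LL}, never-stable spherical bundles exist, but every $\Sph(v)$ is finite. In general, partial twists cannot be omitted. Example \ref{eg:E8} gives a K3 surface with finite automorphism group that carries infinitely many never-stable spherical bundles of rank two with the same Mukai vector.

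The positive results all rest on Proposition \ref{prop:key}. It says that if a sheaf has few endomorphisms, then the differences of consecutive Harder--Narasimhan slopes lie close to the positive cone. For Theorem \ref{thm:B}(a) we minimize a measure of instability in the sense of Kempf \cite{Kem} as the polarization varies. Mass functions on the period domain play a related role in the work of Fan, Lee and Li on Bridgeland's conjecture \cite{FLL}, which we do not use. The idea of producing unstable bundles by a spherical twist along a very negative bundle comes from \cite[Example 3.4]{LL}.

\medskip
\noindent\textbf{Notations:} We work over $\C$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $\rho$ for the Picard number. The cones $\Amp$ and $\Nef$ lie in $\NS_\R$. Elliptic fibrations need not have a section. The symbol $\Theta(f)$ denotes a quantity that eventually lies between two positive multiples of $f$.

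\section{Endomorphisms of unstable sheaves}

\subsection{Recap: slope, discriminant, width}
Let $X$ be a smooth projective surface with canonical class $K$. For a torsion-free sheaf $E$, put
\[\mu(E):=c_1(E)/\rk E\in\NS(X)_\Q,\qquad \Delta(E):=c_1(E)^2-2\rk(E)\ch_2(E).\]
With $y=\mu(B)-\mu(A)$, Riemann--Roch reads
\begin{equation}\label{eq:RR}
\frac{\chi(A,B)}{\rk A\,\rk B}=\chi(\cO_X)+\frac{y^2-K.y}{2}-\frac{\Delta(A)}{2(\rk A)^2}-\frac{\Delta(B)}{2(\rk B)^2}.
\end{equation}
Semistability always means slope semistability. We use the following facts.
\begin{enumerate}[(F1)]
\item In any dimension, a set of torsion-free sheaves with finitely many Chern characters is bounded if and only if $w_H$ is bounded on it for one ample $H$ \cite[Theorem 3.3.7]{HL}.
\item Let $H\in\Amp(X)$ be a real class. Harder--Narasimhan filtrations for $H$ exist, and $H$-semistable sheaves satisfy $\Delta\geq0$. The subsheaves of $E$ with $H$-slope bounded below have finitely many first Chern classes \cite[Sections 2 and 5]{GKP}. As a finite supremum of linear functions, $H\mapsto w_H(E)$ is convex on $\Amp(X)$.
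\item If $E$ has a filtration with torsion-free factors $G_1,\dots,G_m$, then
\[w_H(E)\leq\textstyle\sum_i w_H(G_i)+\sum_{k<m}|(\mu(G_k)-\mu(G_{k+1})).H|.\]
\end{enumerate}

\begin{Not}\label{not}
Given $E$ of rank $r$ and discriminant $\Delta$, and given $H\in\Amp(X)$, let $0=F_0\subset\dots\subset F_m=E$ be the Harder--Narasimhan filtration. Let $r_i$, $\mu_i$, $\Delta_i$ be the invariants of $E_i:=F_i/F_{i-1}$. Put
\[x_k:=\mu_k-\mu_{k+1},\qquad \xi:=\sum_{i<j}r_ir_j(\mu_i-\mu_j)=\sum_{k<m}\rk(F_k)\rk(E/F_k)\,x_k.\]
So $\Delta_i\geq0$ and $x_k.H>0$.
\end{Not}

\subsection{Two inequalities}

\begin{Lem}\label{lem:stair}
Let $s\colon\{1,\dots,m\}\to\Z_{\geq0}$ be non-decreasing with $s(j)<j$. Then
\[\hom(E,E)\geq1+\sum_j\sum_{i\leq s(j)}\big(\chi(E_j,E_i)-\ext^2(E_j,E_i)\big).\]
\end{Lem}
\begin{proof}
Let $V_j$ be the space of maps $F_j\to F_{s(j)}$ that send $F_l$ into $F_{s(l)}$ for all $l\leq j$, and let $V_0=0$. As $s$ is non-decreasing, $V_{j-1}\subset\Hom(F_{j-1},F_{s(j)})$, and $V_j$ is its preimage under restriction. This gives an exact sequence
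\[0\to\Hom(E_j,F_{s(j)})\to V_j\to V_{j-1}\to\Ext^1(E_j,F_{s(j)}).\]
Hence $\dim V_j-\dim V_{j-1}\geq\chi(E_j,F_{s(j)})-\ext^2(E_j,F_{s(j)})$. Now $\chi$ is additive and $\ext^2$ is subadditive. Finally, $V_m$ consists of nilpotent endomorphisms, so it does not contain the identity.
\end{proof}

\begin{Prop}\label{prop:key}
Put $b:=\sum_{i<j}\hom(E_i,E_j\otimes K)$ and
\[c:=\Delta+2(\hom(E,E)-1+b)+r^2\max\{0,-\chi(\cO_X)\}.\]
Then, for every $k<m$,
\begin{align}
\textstyle\sum_i\Delta_i-K.\xi&\leq c,\label{eq:I}\\
\textstyle\sum_i\Delta_i-K.\xi-r_kr_{k+1}(x_k^2-K.x_k)&\leq c.\label{eq:II}
\end{align}
In particular, if $X$ is a K3 surface and $E$ is simple, then
\begin{equation}\label{eq:K3}
0\leq\textstyle\sum_i\Delta_i\leq\Delta\qquad\text{and}\qquad x_k^2\geq-\Delta.
\end{equation}
\end{Prop}
\begin{proof}
Let $\Sigma:=\sum_{i<j}\chi(E_j,E_i)$. Apply Lemma \ref{lem:stair} with $s(j)=j-1$, and again after changing $s(k+1)$ to $k-1$. By Serre duality,
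\[\Sigma\leq\hom(E,E)-1+b\quad\text{and}\quad\Sigma-\chi(E_{k+1},E_k)\leq\hom(E,E)-1+b.\]
By \eqref{eq:RR}, we have $\chi(E_i,E_j)=\chi(E_j,E_i)+r_ir_jK.(\mu_i-\mu_j)$. Expanding $\chi(E,E)=r^2\chi(\cO_X)-\Delta$ along the filtration therefore gives
\[2\Sigma=\textstyle\sum_i\Delta_i-\Delta-K.\xi+2\chi(\cO_X)\sum_{i<j}r_ir_j.\]
Also $2\chi(E_{k+1},E_k)\leq r_kr_{k+1}(2\chi(\cO_X)+x_k^2-K.x_k)$. Substituting yields \eqref{eq:I} and \eqref{eq:II}. For a simple sheaf on a K3 surface, $b=0$ and $c=\Delta$.
\end{proof}

\subsection{Boundedness}

\begin{Thm}\label{thm:bounded}
In Theorem \ref{thm:A}, (c) implies (b).
\end{Thm}
\begin{proof}
On a curve of genus $g$, an unstable $E$ has $\hom(E,E)\geq\chi(E_m,E_1)=r_1r_m(w(E)+1-g)$, so (F1) applies.

Let $X$ be a surface and fix a very ample $H$. Suppose that there is a sequence of torsion-free sheaves $E$ with fixed Chern character, $\hom(E,E)\leq e$ and $w_H(E)\to\infty$. We will find a class $N$ violating (c).

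For $i<j$, the sheaf $\mathcal Hom(E_i,E_j\otimes K)$ is semistable \cite[Theorem 3.1.4]{HL}, of rank at most $r^2$ and of slope less than $K.H$. By the Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL}, its $h^0$ is bounded. So the number $c$ of Proposition \ref{prop:key} is bounded along the sequence.

Fix a norm on $\NS(X)_\R$ and put $\ell:=\max_k|x_k|$, so that $\ell\to\infty$. After passing to a subsequence, $m$ and the $r_i$ are constant and each $x_k/\ell$ converges to some $y_k$. By \eqref{eq:I} and \eqref{eq:II}, we have $\Delta_i=O(\ell)$ and $x_k^2\geq-O(\ell)$. So every $y_k$ lies in the closed positive cone. The $y_k$ are not all zero, so $N:=\sum y_k$ is a non-zero element of this cone.

Let $C$ be a curve and let $\epsilon\geq0$ satisfy $(N-\epsilon C).H>0$. Put $Z:=\lfloor\epsilon\ell\rfloor C$. For large $\ell$, Serre duality and semistability give $\Ext^2(E_m,E_1(-Z))=0$. Hence
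\[e\geq\hom(E_m,E_1(-Z))\geq\chi(E_m,E_1(-Z))=\tfrac12r_1r_m\ell^2\big((N-\epsilon C)^2+o(1)\big),\]
and so $(N-\epsilon C)^2\leq0$. Taking $\epsilon=0$ gives $N^2=0$. Taking $\epsilon>0$ small then gives $N.C\geq0$, so $N$ is nef.

Since $N^2=0$, the Hodge index theorem shows that every $y_k$ is a non-negative multiple of $N$. Therefore $\xi/\ell$ converges to a positive multiple of $N$. Dividing \eqref{eq:I} by $\ell$ gives $K.N\geq0$.
\end{proof}

\section{Unbounded families of simple bundles}

Clearly (b) implies (a) in Theorem \ref{thm:A}. We finish its proof by showing that (a) fails whenever (c) does. For a base point free subspace $U\subset H^0(\P^n,\cO(d))$ with $d\geq1$, denote by $M_U$ the kernel of $U\otimes\cO\to\cO(d)$.

\begin{Lem}\label{lem:simple}
\begin{enumerate}[(1)]
\item Let $A$ and $B$ be simple, with $\Hom(A,B)=\Hom(B,A)=0$. Then every non-split extension $0\to A\to E\to B\to0$ is simple.
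\item Let $q\colon X\to\P^n$ be finite and surjective, with $X$ a smooth variety. If $E$ is a simple bundle on $\P^n$, then $q^*E$ is simple.
\item Let $n\geq2$ and $\dim U=\dim U'$. Then $\Hom(M_{U'},M_U)$ is $\C$ if $U=U'$, and is $0$ otherwise.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) An endomorphism preserves $A$ and acts by scalars on $A$ and $B$. The scalars agree because the extension does not split. After subtracting this scalar, the endomorphism factors through a map $B\to A$.

(2) By \cite[Proposition 1.2]{Laz}, we have $q_*\cO_X=\cO\oplus T^*$ with $T(-1)$ globally generated. So $T^*$ embeds in a sum of copies of $\cO(-1)$. Now use $\Hom(E,E(-1))=0$.

(3) As $\Ext^1(\cO(d),\cO)=0$, a morphism extends to a linear map $U'\to U$, which induces a scalar $\lambda$ on $\cO(d)$. This linear map must be $u\mapsto\lambda u$.
\end{proof}

\subsection{Surfaces}

\begin{Prop}\label{prop:surf}
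Let $X$ be a surface with a non-zero nef class $N$ such that $N^2=0$ and $K.N\geq0$. Then $X$ carries an unbounded family of simple bundles with fixed Chern character.
\end{Prop}
\begin{proof}
Fix an ample divisor $H$.

\emph{Case 1: the ray of $N$ is irrational.} Scale $N$ so that $N':=H-N$ is isotropic. Let $\tau_t$ be the isometry of $\NS(X)_\R$ that multiplies $N$ by $e^t$, multiplies $N'$ by $e^{-t}$, and fixes $\{N,N'\}^\perp$. Define Euclidean norms by
\[|x|_0^2:=2(x.H)^2/H^2-x^2,\qquad|x|_t:=|\tau_{-t}x|_0.\]
Then $|x.y|\leq|x|_t|y|_t$. The covolume of the lattice $\NS(X)/\mathrm{torsion}$ does not depend on $t$.

We claim that there are arbitrarily large $t$ for which no non-zero lattice vector has $|x|_t<1$. Such vectors are isotropic and, for a given $t$, mutually orthogonal, hence proportional. So the open sets $\{t\geq0\mid|x|_t<1\}$, for $x$ primitive and taken up to sign, are disjoint. Each is bounded, because an isotropic lattice vector $x\neq 0$ has $x.N\neq0$, and $|x.N|\leq e^{-t}|x|_t|N|_0$. These sets therefore cannot cover a half-line, which proves the claim.

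For these $t$, Minkowski's second theorem bounds the covering radius of the lattice by a constant $R$. Fix $s\gg0$, independent of $t$. Choose a divisor $D=\tau_tD'$ with $|D'-s(N-N')|_0\leq R$. Then $D'.N<0$ and $D'.N'\geq1$. Hence, as $t\to\infty$,
\[D.N=e^{-t}D'.N<0,\qquad D.H=e^{-t}D'.N+e^tD'.N'\to\infty.\]
So $\pm2D$ are not effective for large $t$. Moreover, $D^2=-2s^2N.N'+O(s)$ uniformly in $t$.

Write $K=\alpha N+\beta N'+K_0$ with $K_0\in\{N,N'\}^\perp$. Then $\beta\geq0$, so
\[K.D=(e^{-t}\alpha N+e^t\beta N'+K_0).D'\geq-O(s).\]
Thus $\chi(\cO(2D))=\chi(\cO_X)+2D^2-K.D<0$, and there is a non-split extension
\[0\to\cO(D)\to E\to\cO(-D)\to0.\]
These bundles are simple, have finitely many Chern characters, and have unbounded width.

\emph{Case 2: $N$ is the class of a divisor.} We first find, for every large $k$, a simple bundle $A_k$ with Chern character independent of $k$, such that
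\begin{equation}\label{eq:Ak}
c_1(A_k).N=0,\quad\chi(A_k)<0,\quad\Hom(\cO,A_k(kN))=\Hom(A_k(kN),\cO)=0.
\end{equation}

Suppose that $h^0(kN)\leq1$ for all $k\geq1$. Fix $z\gg0$, and consider the Gieseker moduli space of rank two sheaves with trivial determinant and $c_2=2z$. It is irreducible and contains slope stable bundles \cite[Theorems 9.4.3 and 5.1.3]{HL}. The points represented by some sheaf $G$ with $H^0(G(kN))\neq0$ form a closed subset, being the image of a closed invariant set under a good quotient. This subset misses $[I_Z\oplus I_Z]$ for a general $Z$ of length $z$. Take for $A_k$ a slope stable bundle outside it.

Suppose instead that some $|kN|$ has a non-zero moving part $M$. Then $M.N=0$ and $M^2\geq0$, so $M$ is numerically proportional to $N$ and $M^2=0$. Hence $|M|$ defines a fibration $X\to C$, and we may replace $N$ by a general fibre. The generic fibre $X_\eta$ has positive genus, as $K.N\geq0$.

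Choose a closed point of $\Pic^0(X_\eta)$ with residue field $\kappa\neq\C(C)$. By Tsen's theorem, it is given by a line bundle on $X_\eta\otimes\kappa$. Let $A_\eta$ be its push-forward to $X_\eta$. Geometrically, $A_\eta$ is a sum of at least two distinct non-trivial line bundles of degree zero. So $H^0(A_\eta)=H^0(A_\eta^*)=0$ and $\End(A_\eta)=\kappa$. Any bundle $A$ on $X$ extending $A_\eta$ is simple, since $\End(A)$ is a finite-dimensional $\C$-algebra without zero divisors. Replace $A$ by the kernel of a surjection onto a line bundle of large degree on a smooth fibre. Then $\chi(A)<0$, and $A_k:=A$ satisfies \eqref{eq:Ak}.

Now let $a=\rk A_k$ and $k=(a+1)l$. We have $\chi(A_k(kN))=\chi(A_k)-\frac12akK.N<0$, so there is a non-split extension
\[0\to A_k(lN)\to E\to\cO(-alN)\to0.\]
It is simple, $\ch(E)=\ch(A_k)+1$ is constant, and $w_H(E)\to\infty$ as $l\to\infty$.
\end{proof}

\subsection{Higher dimension}

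\begin{Prop}\label{prop:high}
Every smooth projective variety of dimension $n\geq3$ carries an unbounded family of simple bundles with fixed Chern character.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:simple}(2), it suffices to treat $\P^n$. Let $z_0,\dots,z_n$ be coordinates and $h$ the hyperplane class.

\emph{Case 1: $n=3$.} Let $d\gg0$ and $b:=3d+1$. Let $U$ be spanned by $b^2$ distinct monomials of degree $d$ in $z_0^3,\dots,z_3^3$, including the four pure powers. Put $A:=M_U(1)$, so that
\[0\to A\to\cO(1)^{b^2}\to\cO(b)\to0.\]
Then $A$ is simple, $c_1(A)>0$ and $\ch_2(A)=0$. Comparing exponents modulo $3$ shows that the monomials have no quadratic syzygy, so $H^0(A(1))=0$. Tensoring the sequence with $A$ gives $H^0(A\otimes A)=0$ and $H^1(A\otimes A)\supset H^0(A(b))\neq0$. The dual sequence gives $H^0(A^*(-1))=H^1(A^*(-b))=0$, whence $H^0(A^*\otimes A^*)=0$.

So there is a simple extension $0\to A\to E\to A^*\to0$. It is unstable and has $\ch(E)=2(b^2-1)$. Its pull-backs under the maps $[z_i]\mapsto[z_i^k]$ are simple, have the same Chern character, and have unbounded width.

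\emph{Case 2: $n\geq4$.} Multiplication by $z_0+z_1t+\dots+z_nt^n$ defines the Schwarzenberger bundles
\[0\to\C[t]_{<k}\otimes\cO(-1)\to\C[t]_{<k+n}\otimes\cO\to W_k\to0.\]
We have $W_0=\cO^n$, and $W:=W_k$ is stable for $k\geq1$ \cite{BS}. Put $Y=\{z_n=0\}$, $Y'=\{z_0=0\}$ and $\Lambda=Y\cap Y'$. Inclusion and multiplication by $t$ give two injections $W_k\to W_{k+1}$, with cokernels $\cO_Y$ and $\cO_{Y'}$. We use one for each factor of $W\otimes W$. This shows that $W\otimes W$ contains $\cO^{n^2}$, with quotient an iterated extension of copies of $\cO_Y$, $\cO_{Y'}$ and $\cO_\Lambda$. Note also that $W^*\subset\cO^n\subset W$.

Let $T$ be a bundle with $H^0(T|_\Lambda)=0$. Then $H^0(T|_\Lambda(-j))=0$ for all $j\geq0$, so $T$ has no sections on $Y$, $Y'$ or $\P^n$ either. Therefore
\begin{equation}\label{eq:T}
\begin{gathered}
H^0(T\otimes W\otimes W)=H^0(T\otimes W^*\otimes W)=H^0(T\otimes W^*\otimes W^*)=0,\\
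H^1(T)^{n^2}\subset H^1(T\otimes W\otimes W).
\end{gathered}
\end{equation}

Choose general subspaces $U,U'\subset H^0(\cO(d))$ of dimension $n+1$, with $d\gg0$. They restrict injectively to $\Lambda$, with distinct images. Since $\dim\Lambda\geq2$, the bundles $M_U|_\Lambda$ and $M_{U'}|_\Lambda$ are simple and have no morphisms between them. Tensor $0\to\cO(-d)\to\cO^{n+1}\to M_{U'}^*\to0$ with $M_U$. As $h^1(M_U(-d))=1$ and $h^1(M_U)>0$, we get $\Ext^1(M_{U'},M_U)\neq0$.

Let $\phi\colon[z_i]\mapsto[z_i^2]$, and put $P:=\phi^*M_U$ and $Q:=\phi^*M_{U'}$. Both on $\P^n$ and on $\Lambda$, the sheaves $\phi_*\cO(j)$ with $j\leq1$ are sums of line bundles of non-positive degree, and $\cO$ is a summand of $\phi_*\cO(1)$. Hence $H^1(Q^*\otimes P(1))\neq0$. Moreover, \eqref{eq:T} applies to $Q^*\otimes P(1)$, to $P^*\otimes Q(-1)$, and to the trace-free endomorphism bundles of $P$ and $Q$. Thus
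\[A:=P\otimes W\qquad\text{and}\qquad B:=Q\otimes W^*(-1)\]
are simple, have no morphisms between them, and satisfy $\Ext^1(B,A)\neq0$. A non-split extension $E$ of $B$ by $A$ is simple. Its Chern character $n(1+e^{-h})\ch(P)$ is independent of $k$, while the slope of $A\subset E$ tends to infinity.
\end{proof}

\section{Simple sheaves on K3 surfaces and stability}

From now on $S$ is a projective K3 surface. We write $x\succeq y$ if $x-y$ is pseudo-effective.

\subsection{Every simple sheaf is almost semistable}

\begin{Thm}\label{thm:almost}
Let $E$ be a simple torsion-free sheaf on $S$ of rank $r$ and discriminant $\Delta$. There is an ample divisor $H$ with $w_H(E)^2\leq2r^3(\Delta+35)H^2$.
\end{Thm}
\begin{proof}
For $H\in\Amp(S)$, use Notation \ref{not} and put
\[t_i:=(\mu_i-\mu(E)).H,\qquad f(H):=\sum_ir_it_i^2,\qquad\gamma:=\sum_ir_it_i(\mu_i-\mu(E)).\]
Note that $w_H(E)^2=(t_1-t_m)^2\leq2f(H)$.

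\emph{Step 1: $f$ is differentiable, with $df_H(Y)=2\gamma.Y$.} By (F2), the function $H'\mapsto w_{H'}(E_i)$ is locally Lipschitz, and it vanishes at $H$. So for $H'$ near $H$, the $H'$-filtration of $E$ is obtained by refining $F_\bullet$ by the $H'$-filtrations of the $E_i$. The $H'$-slopes within $E_i$ differ from their weighted mean $\mu_i.H'$ by $O(|H'-H|)$. Hence
\[f(H')=\sum_ir_i\big((\mu_i-\mu(E)).H'\big)^2+O(|H'-H|^2).\]

By continuity and homogeneity, it now suffices to find a real ample class with $f(H)<r^3(\Delta+35)H^2$. Suppose that there is none. Recall that $\Delta\geq0$ by \eqref{eq:K3}.

\emph{Step 2: choice of $H$.} Fix an ample $H_0$. On the closed set $H_0+\Nef(S)\subset\Amp(S)$, we have
\[f(H)/\sqrt{H^2}\geq\sqrt{H^2}\geq\sqrt{H.H_0}.\]
So $f(H)/\sqrt{H^2}$ attains a minimum on this set, at some $H$. Differentiating in a nef direction $Y$ gives $2\gamma.Y/f(H)\geq H.Y/H^2$. Rescale so that $H^2=1$, and write $f=f(H)$. As the pseudo-effective cone is dual to the nef cone,
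\begin{equation}\label{eq:grad}
\gamma\succeq\tfrac12fH.
\end{equation}

\emph{Step 3: the class $x:=\mu_1-\mu_m$ is big.} Since $\sum r_it_i=0$, summation by parts gives $\gamma=\sum_{k<m}p_kx_k$, where $p_k:=\sum_{i\leq k}r_it_i$. We have
\[0\leq p_k\leq\tfrac12\textstyle\sum_ir_i|t_i|\leq p:=\tfrac12\sqrt{rf}.\]
By \eqref{eq:K3}, each class $x_k+\sqrt\Delta H$ has non-negative square and positive degree, so it is pseudo-effective. Together with \eqref{eq:grad}, this gives
\[x+(r-1)\sqrt\Delta\,H\succeq\sum_{k<m}\frac{p_k}p\big(x_k+\sqrt\Delta H\big)\succeq\frac\gamma p\succeq\sqrt{f/r}\;H.\]
As $\sqrt{f/r}\geq r\sqrt{\Delta+35}$, we get $x\succeq\lambda H$ with $\lambda:=\sqrt{\Delta+35}$.

\emph{Step 4: an endomorphism.} Let $x=P+Z$ be the Zariski decomposition. Then $P\neq0$ and $P^2=P.x\geq\lambda P.H\geq\lambda\sqrt{P^2}$, with $P.H>0$. So $P^2\geq\lambda^2$. The support of $Z$ consists of at most $19$ curves of square $-2$. Hence the class $x':=x-\lfloor Z\rfloor=P+\{Z\}$ satisfies
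\[x'^2=P^2+\{Z\}^2\geq\lambda^2-38,\qquad x'.H>0.\]
The second inequality gives $\Ext^2(E_m,E_1(-\lfloor Z\rfloor))=0$. By \eqref{eq:RR} and \eqref{eq:K3},
\[\hom(E_m,E_1(-\lfloor Z\rfloor))\geq\tfrac12r_1r_m(4+\lambda^2-38-\Delta)>0.\]
Since $f>0$, we have $m\geq2$. So we obtain a non-zero nilpotent endomorphism $E\to E_m\to E_1\to E$, a contradiction.
\end{proof}

\subsection{Never-stable spherical bundles}

For a spherical object $W$, the spherical twist $\mathsf T_W$ sends $F$ to the cone of the evaluation map $\mathrm{RHom}(W,F)\otimes W\to F$. It is an autoequivalence \cite{ST}.

\begin{Ex}\label{eg:VD}
Let $D$ be a divisor with $D^2=-2n-4$ for some $n\geq1$, and suppose that neither $D$ nor $-D$ is effective. Then $h^1(\cO(D))=n$. So $V_D:=\mathsf T_\cO(\cO(D))$ is a spherical bundle fitting into
\[0\to\cO(D)\to V_D\to\cO^n\to0.\]
If $\rho(S)\geq2$, twice any non-zero divisor orthogonal to an ample class is such a $D$.
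\end{Ex}

The next statement, together with Mukai's result for $\rho(S)=1$, proves Theorem \ref{thm:B}(b).

\begin{Prop}\label{prop:never}
If $\rho(S)\geq2$, then $S$ carries a spherical bundle that is not semistable for any polarization.
\end{Prop}
\begin{proof}
Take $D$ orthogonal to an ample class, as in Example \ref{eg:VD}. Put $V:=V_D$, $L:=\cO(D)$, $s:=\rk V$ and $\delta:=\mu(L)-\mu(V)$. The class $\delta$ is a positive multiple of $D$, so there is an ample divisor $G$ with $\delta.G>0$. Let $W:=V(-kG)$ with $k\gg0$, and define
\begin{align*}
E&:=\ker\big(\Hom(W,V)\otimes W\to V\big)=\mathsf T_W(V)[-1],\\
E'&:=\ker\big(\Hom(W,V)\otimes L(-kG)\to V\big),\\
E''&:=\ker\big(\Hom(W,L)\otimes W\to L\big).
\end{align*}
All three maps are surjective, because $W^*\otimes V$ and $W^*\otimes L$ are globally generated and $L\subset V$ is a subbundle. Thus $E$ is a spherical bundle containing $E'$ and $E''$.

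As $\hom(W,V)$ grows like $k^2$, we have $\mu(E)=\mu(W)+O(1/k)$ and $\mu(E')=\mu(L)-kG+O(1/k)$. So
\[\mu(E')-\mu(E)=\delta+O(1/k).\]
For $Q\in\{V,L\}$, put $z:=\mu(Q)-\mu(W)$, which is $kG$ or $kG+\delta$. By \eqref{eq:RR}, we have $\hom(W,Q)=\frac12s\rk(Q)(z^2+O(1))$. So the kernel of $\Hom(W,Q)\otimes W\to Q$ has slope
\[\mu(W)-\frac2{s^2}\cdot\frac z{z^2}+O(k^{-3}).\]
Subtracting the two cases gives
\[\tfrac12s^2k^2G^2\,\big(\mu(E'')-\mu(E)\big)=-\delta+\frac{2\,\delta.G}{G^2}\,G+O(1/k).\]
So a positive combination of $\mu(E')-\mu(E)$ and $\mu(E'')-\mu(E)$ is ample for $k\gg0$. For every polarization, one of $E'$ and $E''$ therefore destabilizes $E$.
\end{proof}

\section{Counting spherical bundles}

\subsection{Partial twists}

Let $\pi\colon S\to\P^1$ be an elliptic fibration, with fibre class $N$ and generic fibre $S_\eta$.

\begin{Def}\label{def:partial}
An \emph{orthogonal decomposition} of a torsion-free sheaf $E$ along $\pi$ is a decomposition $E_\eta=A_1\oplus\dots\oplus A_d$, with $A_i\neq0$ and $\Hom(A_i,A_j)=0$ for $i\neq j$. It extends to a decomposition $E=\bigoplus\cA_i$ over a dense open set $U\subset\P^1$. For $p\in U$ and $\bn\in\Z^d$, the \emph{partial twist} $E[\bn]$ is the sheaf that equals $E$ away from the fibre $S_p$, and equals $\bigoplus\cA_i(n_iS_p)$ over $U$.
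\end{Def}

Partial twists preserve local freeness, and $E[\bn][-\bn]=E$. Every endomorphism of $E_\eta$ preserves each $A_i$, so $\End(E[\bn])=\End(E)$. By Serre duality on the genus one curve $S_\eta$, we have $\chi(A_i,A_j)=0$ for $i\neq j$. So all the $A_i$ have the same slope, and
\begin{equation}\label{eq:chtwist}
\ch(E[\bn])=\ch(E)\cdot\exp\Big(\frac{\sum n_i\rk A_i}{\rk E}\,N\Big).
\end{equation}
Thus partial twists preserve rank, discriminant and simplicity, and they send spherical bundles to spherical bundles. For a spherical bundle $E$, rigidity shows that the isomorphism class of $E[\bn]$ does not depend on $p$.

\subsection{A finiteness theorem}

By Sterk's theorem \cite{Ste}, there are distinct primitive nef classes $P_1,\dots,P_s$ such that every real ample class is $\Aut(S)$-equivalent to one in $\Pi:=\sum\R_{\geq0}P_l$. Fix an ample divisor $H_0\in\Pi$. The next lemma refines the finiteness of walls in a rational polyhedral cone, for which see \cite[Lemma 1.5$'$]{MW} and \cite[Proposition 4.4]{LL}.

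\begin{Lem}\label{lem:cusp}
For every $c>0$ there is a finite set $\Sigma\subset\NS(S)$ with the following property. For each $H\in\Pi$ with $H^2=1$ there is a class $N$, either zero or an isotropic $P_l$, such that
\[\{x\in\NS(S)\mid x^2\geq-c,\ 0\leq x.H\leq c\}\subset(\Sigma\cap N^\perp)+\Z_{\geq0}N.\]
\end{Lem}
\begin{proof}
Consider the norm $|x|_H^2:=2(x.H)^2-x^2$. The classes in question have $|x|_H\leq c_1:=\sqrt{2c^2+c}$. Write $H=\sum a_lP_l$ with $a_l\geq0$, and put $a:=\sqrt2c_1+1$. If all $a_l\leq a$, then $H$ lies in a compact subset of the open positive cone. So $x$ lies in a finite set, and we take $N=0$.

Suppose that $a_l>a$, and put $N:=P_l$. Then $a_l^2N^2\leq a_lN.H\leq H^2=1$, so $N^2=0$ and $N.H<1/a$. Hence
\[|x.N|\leq|x|_H|N|_H\leq\sqrt2c_1/a<1,\]
so $x\in N^\perp$. As $N^\perp/\Z N$ is negative definite, we can write $x=y+nN$ with $y$ in a finite subset of $N^\perp$. Since $P_j.N\geq1$ for $j\neq l$,
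\[y.H=\textstyle\sum_{j\neq l}a_j\,y.P_j\leq(\max_j|y.P_j|)\,N.H.\]
So $x.H\geq0$ forces $n\geq-\max_j|y.P_j|$. Translating $y$ by a multiple of $N$, we may assume $n\geq0$.
\end{proof}

\begin{Lem}\label{lem:ss}
Fix $r$ and $\Delta$. Then $w_{H_0}$ is bounded on the torsion-free sheaves of rank at most $r$ and discriminant at most $\Delta$ that are semistable for some $H\in\Pi\cap\Amp(S)$.
\end{Lem}
\begin{proof}
We use induction on the rank. Let $G$ be such a sheaf, and suppose that it is not $H_0$-semistable. By (F2) and continuity, there is an $H_1$ on the segment from $H$ to $H_0$ for which $G$ is strictly semistable. So $G$ is an extension of non-zero $H_1$-semistable torsion-free sheaves $G'$ and $G''$ such that $y:=\mu(G')-\mu(G'')$ is orthogonal to $H_1$. We have
\[\frac{\Delta(G)}{\rk G}=\frac{\Delta(G')}{\rk G'}+\frac{\Delta(G'')}{\rk G''}+\frac{\rk G'\rk G''}{\rk G}(-y^2),\]
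and all three terms on the right are non-negative. So $\Delta(G'),\Delta(G'')\leq\Delta$ and $y^2\geq-\Delta$. Applying Lemma \ref{lem:cusp} to both $r!\,y$ and $-r!\,y$ shows that $y$ lies in a finite set. Now use (F3) and the induction hypothesis.
\end{proof}

\begin{Thm}\label{thm:structure}
Fix $r$ and $\Delta$. There is a bounded family $\cB$ of simple torsion-free sheaves such that every simple torsion-free sheaf of rank $r$ and discriminant $\Delta$ has the form
\[g^*G'\otimes L,\qquad g\in\Aut(S),\quad L\in\Pic(S).\]
Here $G'$ is either a member of $\cB$, or a partial twist of a member of $\cB$ along one of finitely many elliptic fibrations. For spherical bundles of rank $r$, one can take $\cB$ to be a finite set of spherical bundles.
\end{Thm}
\begin{proof}
All constants and finite sets below are independent of the sheaf $E$. By (F1), it suffices to make $w_{H_0}(E)$ bounded by applying an automorphism and a partial twist. Indeed, tensoring with a line bundle then moves $c_1$ into a finite set.

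By Theorem \ref{thm:almost}, after applying an automorphism we may assume that $w_H(E)$ is bounded for some ample $H\in\Pi$ with $H^2=1$. Use Notation \ref{not} for this $H$. By \eqref{eq:K3} and Lemma \ref{lem:ss}, the numbers $\Delta_i$ and $w_{H_0}(E_i)$ are bounded. By \eqref{eq:K3} and Lemma \ref{lem:cusp}, applied to the classes $r!\,x_k$, we can write
\[x_k=y_k+\nu_kN,\qquad\nu_k\in\Z_{\geq0},\quad y_k.N=0,\]
with $y_k$ in a finite subset of $\NS(S)_\Q$. If $N=0$, we are done by (F3). Otherwise $N$ is the fibre class of an elliptic fibration $\pi$ \cite[Proposition 2.3.10]{Huy}. Call a pair $i<j$ \emph{linked} if $\Hom(E_{j,\eta},E_{i,\eta})\neq0$.

\emph{Claim: there is a constant $M$ such that, if $\nu_k>M$, no pair $i\leq k<j$ is linked.}

For $i<j$, put $\nu_{ij}:=\nu_i+\dots+\nu_{j-1}$. By (F1), the pairs $(E_j,E_i(-\nu_{ij}N))$ form a bounded family, up to tensoring both members with the same line bundle. So their $\ext^1$ is at most a constant $c_2$. By the Leray spectral sequence, the vector bundle $\pi_*\mathcal Hom(E_j,E_i(-\nu_{ij}N))$ on $\P^1$ has $h^1\leq c_2$. Its line bundle summands therefore have degree at least $-c_2-1$. Hence
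\begin{equation}\label{eq:linked}
\hom(E_j,E_i)\geq\nu_{ij}-c_2\quad\text{if $i<j$ is linked.}
\end{equation}
If $i<j$ is not linked, then $\Hom(E_j,E_i)=0$. Also $\Ext^2(E_j,E_i)=0$ by semistability. As $(\mu_i-\mu_j)^2=(y_i+\dots+y_{j-1})^2$ is bounded, \eqref{eq:RR} gives a constant $c_3\geq0$ with
\begin{equation}\label{eq:unlinked}
\ext^1(E_j,E_i)\leq c_3\quad\text{if $i<j$ is not linked.}
\end{equation}

Now suppose that some pair $i\leq k<j$ is linked, and choose one with $j-i$ maximal. Then no other pair $(i',j')$ with $i'\leq i$ and $j'\geq j$ is linked. Since $E$ is simple, \eqref{eq:linked} and \eqref{eq:unlinked} give
\begin{align*}
0=\hom(E/F_{j-1},F_i)&\geq\hom(E_j,E_i)-\ext^1(E_j,F_{i-1})-\ext^1(E/F_j,F_i)\\
&\geq\nu_k-c_2-r^2c_3.
\end{align*}
This proves the claim with $M:=c_2+r^2c_3$.

Cut $\{1,\dots,m\}$ into intervals by separating $k$ from $k+1$ whenever $\nu_k>M$. All the $E_{i,\eta}$ have the same slope, because $x_k.N=0$. For $i<j$ in different intervals, the claim, Riemann--Roch and Serre duality on $S_\eta$ show that all $\Hom$ and $\Ext^1$ groups between $E_{i,\eta}$ and $E_{j,\eta}$ vanish. So the filtration splits on $S_\eta$ into an orthogonal decomposition, with one summand for each interval.

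The partial twist $E[\bn]$ has a filtration with factors $E_i(n_lN)$, where $l$ is the interval containing $i$. Choose $\bn$ so that $n_{l+1}-n_l=\nu_k$ at each cut $k$. The consecutive slope differences are then $y_k$, or $y_k+\nu_kN$ with $\nu_k\leq M$. By (F3), $w_{H_0}(E[\bn])$ is bounded.

Finally, spherical bundles have $\Delta=2r^2-2$ and are preserved by the three operations. In a flat family over a base of finite type, the locus of fibres isomorphic to a given rigid sheaf is open. So a bounded family contains only finitely many spherical bundles.
\end{proof}

\subsection{The count}\label{sec:count}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(a) By Theorem \ref{thm:structure}, it suffices to show that if $\rho(S)=2$, a spherical bundle $E$ has no orthogonal decomposition with $d\geq2$. Such a decomposition would give an exact sequence $0\to A\to E\to B\to0$ of non-zero torsion-free sheaves with $\Hom(A,B)=\Hom(B,A)=0$. By Mukai's lemma \cite[Proposition 2.7]{Muk},
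\[\ext^1(A,A)+\ext^1(B,B)\leq\ext^1(E,E)=0.\]
So $\Delta(A)<2(\rk A)^2$ and $\Delta(B)<2(\rk B)^2$. The class $\mu(A)-\mu(B)$ lies in $N^\perp=\Q N$, so it has square zero. Now \eqref{eq:RR} gives $\chi(B,A)>0$. This contradicts the vanishing of both $\Hom$ groups.

(b) The kernel of $\Aut(S)\to\mathrm O(\NS(S))$ is finite, so its image is infinite and $\rho(S)\geq2$. The divisors orthogonal to some ample class span $\NS(S)_\Q$, so one of them has an infinite orbit. We get infinitely many $D$ as in Example \ref{eg:VD} with the same $n$. After changing signs and passing to a subsequence, $D.H_0\to+\infty$ and $D$ is constant modulo $n+1$. Suitable line bundle twists of the $V_D$ then have the same Mukai vector, while $w_{H_0}(V_D)\geq D.H_0$.

(c) The set $\Sph(v)$ is non-empty by Kuleshov's theorem; see \cite[Theorem 10.2.7]{Huy}. Fix a spherical bundle $G$ with an orthogonal decomposition $A_1\oplus\dots\oplus A_d$. Let $A_i'\subset G$ be the saturated subsheaf, and $A_i''$ the torsion-free quotient, with generic fibre $A_i$. Then
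\[\textstyle\bigoplus A_i'(n_iN)\subset G[\bn]\subset\bigoplus A_i''(n_iN).\]
Therefore
\begin{equation}\label{eq:growth}
w_H(G[\bn])=(N.H)(\max n_i-\min n_i)+O(1).
\end{equation}

For the upper bound, apply Theorem \ref{thm:structure}. There are finitely many choices for the automorphism, the member $G$ of $\cB$, the fibration and the orthogonal decomposition. The line bundle $L$ is determined by $v$ and the other data, and $\bn$ matters only modulo $(1,\dots,1)$. Only decompositions with $d\leq d(v)$ can produce members of $\Sph(v)$. So \eqref{eq:growth} gives at most $O(T^{d(v)-1})$ bundles.

For the lower bound, we may assume $d(v)\geq2$. Take $G\in\Sph(v)$ with $d=d(v)$. By \eqref{eq:chtwist}, we have $G[\bn]\in\Sph(v)$ whenever $\sum n_i\rk A_i=0$. An isomorphism $G[\bn]\cong G[\bn']$ preserves each $A_i$, so it identifies $A_i'(n_iN)$ with $A_i'(n_i'N)$. This forces $\bn=\bn'$. Now \eqref{eq:growth} gives the lower bound.
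\end{proof}

\begin{Ex}\label{eg:E8}
Let $S$ be a K3 surface with
\[\NS(S)\cong U\oplus E_8(-1)^{\oplus2}\cong U\oplus D_{16}^+(-1),\]
where $U$ is the hyperbolic plane and $D_{16}^+=D_{16}\cup\big(D_{16}+(\tfrac12,\dots,\tfrac12)\big)$. Such surfaces exist \cite{Mor} and have finite automorphism group \cite{Nik}. Put $D:=(-\tfrac32,\tfrac12,\dots,\tfrac12)\in D_{16}^+(-1)$, so that $D^2=-6$. Then $S$ carries infinitely many spherical bundles with Mukai vector $(2,D,-1)$ that are not semistable for any polarization.
\end{Ex}
\begin{proof}
Let $N$ be a primitive isotropic vector of $U$. After changing the identification by a sign and by reflections, $N$ is the fibre class of an elliptic fibration. The class of a fibre component is $N$ or a root in $N^\perp$. All roots of $D_{16}^+$ lie in $D_{16}$, so every effective class in $N^\perp$ lies in $\Z N\oplus D_{16}(-1)$. As $D\notin D_{16}(-1)$, none of the classes $\pm(D+2kN)$ is effective. By Example \ref{eg:VD}, we get spherical bundles
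\[0\to\cO(D+kN)\to E_k\to\cO(-kN)\to0,\]
with Mukai vector $(2,D,-1)$ and unbounded width.

The class $2D$ is a sum of roots in $N^\perp$, and each such root becomes effective after adding a large multiple of $N$. So $2(D+2kN)$ is effective for $k\gg0$. Then $\cO(D+kN)$ destabilizes $E_k$ for every polarization.
\end{proof}

\begin{Rem}
We do not obtain a closed formula for the number of spherical bundles. The count of stable ones depends only on the N\'eron--Severi lattice and the nef cone \cite[Corollary 4.11]{LL}. We do not know whether the same is true for the number of classes in Theorem \ref{thm:C}.
\end{Rem}

\end{document}
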